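\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}

\def\R{\mathbb R}
\def\ve{\varepsilon}
\def\vf{\varphi}
\def\la{\langle}
\def\ra{\rangle}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dive}{\operatorname{div}}

\begin{document}

\title[Minimal horospheres]
{On closed four-manifolds with minimal horospheres}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M$ be a closed Riemannian manifold without conjugate points
such that the Busemann functions of its universal covering $X$ are harmonic.
We prove that $M$ is flat if $\dim M\le4$.
In any dimension $\ge2$, we prove that $X$ admits a Riemannian submersion onto the Euclidean plane.
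\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

This article is concerned with the question whether a closed Riemannian manifold
without conjugate points has to be flat if all its horospheres are minimal.

Let $M=\Gamma\backslash X$ be a closed, connected Riemannian manifold
of dimension $n\ge2$ without conjugate points,
where $X$ is the universal covering space and $\Gamma$ the group of covering transformations.
Then all geodesics of $X$ are minimizing.
For $v$ in the unit tangent bundle $SX$, let $\gamma_v$ be the geodesic with $\gamma_v'(0)=v$ and set
\begin{equation}\label{buse}
  b_v(y) = \lim_{t\to\infty}\big(d(\gamma_v(-t),y)-t\big).
\end{equation}
Our sign is chosen so that $b_v(\gamma_v(t))=t$.
The functions $b_v+c$, $c\in\R$, are the \emph{Busemann functions} of $X$,
and their level sets are the \emph{horospheres}.
We write $\Delta=\dive\nabla$.
Following Ledrappier \cite{Le}, $M$ and $X$ are called \emph{asymptotically harmonic}
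if there is a constant $h$ such that $\Delta b_v=h$, in the sense of distributions, for all $v\in SX$.
If $h=0$, we say that $M$ has \emph{minimal horospheres}.

It is conjectured that closed asymptotically harmonic manifolds are flat
or locally symmetric of negative curvature; see \cite[Section 1]{Zi}.
For negatively curved $M$, this follows from the work of Foulon and Labourie \cite{FL},
Benoist, Foulon, and Labourie \cite{BFL}, and Besson, Courtois, and Gallot \cite{BCG}.
Zimmer \cite[Theorem 1]{Zi} proved it under each of several weaker hypotheses,
for instance if $M$ has no focal points or if $X$ is Gromov hyperbolic.
In dimension three, the case $h>0$ is due to Heber, Knieper, and Shah \cite{HKS}
and Schroeder and Shah \cite{SS}.

For $h=0$, the conjecture asserts that $M$ is flat.
Ranjan and Shah \cite{RS} proved this for harmonic manifolds.
It also holds if $\Gamma$ has polynomial growth,
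by the theorem of Burago and Ivanov \cite{BI} and its extension by Lebedeva \cite{Lb}.
However, what one obtains directly from $h=0$ is only subexponential growth of $\Gamma$.
Kim, Nagy, and Park \cite[Theorems 1.1 and 1.3]{KNP} settled the case $h=0$ in dimension three,
without assuming compactness, by an algebraic analysis of the Riccati equation.
They point to dimension four as the next case,
and expect obstructions of much higher degree there.\footnote{Flatness in all dimensions
is announced in the preprint \cite{Sh}.
Its main argument relies on the assertion that subharmonic functions which are bounded from above
are constant, which fails for $-(1+|x|^2)^{-1/2}$ on $\R^3$.
We have not verified its appendix on compact quotients, and we use nothing from \cite{Sh}.
The later paper \cite{KNP} regards the problem as open, even in dimension three.}
We settle this case for closed manifolds:

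\begin{thm}\label{main}
If $M$ has minimal horospheres and $n\le4$, then $M$ is flat.
\end{thm}

Theorem \ref{main} is a consequence of the following two results,
which hold in all dimensions.

\begin{thm}\label{plane}
If $M$ has minimal horospheres,
then there is a Riemannian submersion $X\to\R^2$.
\end{thm}

\begin{thm}\label{codim}
If $M$ has minimal horospheres and there is a Riemannian submersion $X\to\R^{n-2}$,
then $M$ is flat.
\end{thm}

The condition $h=0$ can be read off from the fundamental group,
from the bottom $\lambda_0(X)$ of the spectrum of $-\Delta$ on $X$, or from the geodesic flow:

\begin{cor}\label{equiv}
If $M$ is asymptotically harmonic and $n\le4$, then the following are equivalent:
\begin{enumerate}
\item $M$ is flat;
\item the geodesic flow of $M$ has zero topological entropy;
\item $\Gamma$ is amenable;
\item $\lambda_0(X)=0$.
\end{enumerate}
\end{cor}

In contrast to the earlier results in dimension four,
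Theorem \ref{main} requires no convexity of balls, no harmonicity,
and no hypothesis on $\Gamma$.
The main new step is the proof of Theorem \ref{plane}.
We minimize the sum of a Busemann function and the distances to two remote points.
At a minimum, the three gradients meet at angles $2\pi/3$, as at the Fermat point of a triangle.
After passing to a limit, the maximum principle forces them to do so everywhere.
For Theorem \ref{codim}, we show that the fibres of the submersion are planes of non-positive curvature,
and then use cutoff functions built from F\o{}lner sets to find a submersion with flat fibres.

\section{Busemann functions and submersions}
\label{secbus}

From now on, and except in the proof of Corollary \ref{equiv},
we assume that $M$ has minimal horospheres.
Then the Busemann functions are smooth, by elliptic regularity.
The facts in the first lemma are essentially standard (compare \cite[Section 2]{Zi}).

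\begin{lem}\label{basic}
Let $v\in SX$.
\begin{enumerate}
\item We have $b_{-v}=-b_v$.
\item If $f\colon X\to\R$ is $1$-Lipschitz and $f(\gamma_v(t))=t$ for all $t\in\R$, then $f=b_v$.
\item If $v_j\to v$ in $SX$ and $t_j\to\infty$, then
\begin{equation*}
  d(\gamma_{v_j}(-t_j),\cdot)-t_j \to b_v
  \quad\text{and}\quad
  b_{v_j}\to b_v
\end{equation*}
locally uniformly. In the second case, all derivatives converge as well.
\item For any $y\in X$, $w=\nabla b_v(y)$ is a unit vector and $b_w=b_v-b_v(y)$.
\end{enumerate}
\end{lem}

\begin{proof}
By the triangle inequality, the harmonic function $b_v+b_{-v}$ is non-negative.
It vanishes along $\gamma_v$, and (1) follows from the maximum principle.

For $f$ as in (2), we have
\begin{equation*}
  t-d(\gamma_v(t),y) \le f(y) \le d(\gamma_v(-t),y)-t
\end{equation*}
for all $y\in X$ and $t\in\R$.
Hence $-b_{-v}\le f\le b_v$, and $f=b_v$ by (1).

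The functions in (3) are $1$-Lipschitz and take the value $t$ at $\gamma_{v_j}(t)$ for all $t\ge-t_j$.
Therefore any subsequence has a locally uniformly convergent subsequence,
whose limit is $b_v$, by (2).
Since the $b_{v_j}$ are harmonic, their derivatives converge too.

As for (4), let $t_j\to\infty$ and write $\gamma_v(-t_j)=\gamma_{w_j}(-s_j)$
with unit vectors $w_j$ at $y$ and $s_j>0$.
We may assume that $w_j\to w$.
Then $d(\gamma_v(-t_j),\cdot)-s_j$ converges to $b_v-b_v(y)$, by \eqref{buse}, and to $b_w$, by (3).
Finally, $\nabla b_w(y)=w$ since $b_w$ is $1$-Lipschitz and increases with unit speed along $\gamma_w$.
\end{proof}

We will use (3) in the following form.
If $x_j\to x$ and $d(p_j,x_j)\to\infty$,
then a subsequence of the functions $d(p_j,\cdot)-d(p_j,x_j)$ converges locally uniformly to $b_v$,
for some unit vector $v$ at $x$.

For a unit vector $v$ at $x$, let $U(v)$ be the Hessian of $b_v$ at $x$,
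viewed as a symmetric endomorphism of $T_xX$, and set $R_v=R(\cdot,v)v$.
By Lemma \ref{basic}(4), $U(t)=U(\gamma_v'(t))$ is the Hessian of $b_v$ at $\gamma_v(t)$.
Since $|\nabla b_v|=1$, it solves the Riccati equation
\begin{equation}\label{ricc}
  U' + U^2 + R_{\gamma_v'} = 0.
\end{equation}
Norms of endomorphisms will always be Hilbert--Schmidt norms.
Since $\tr U=0$, taking traces in \eqref{ricc} gives
\begin{equation}\label{ric}
  \Ric(v,v) = -|U(v)|^2 \le 0.
\end{equation}

A smooth map $\beta=(\beta_1,\dots,\beta_k)\colon X\to\R^k$ is a Riemannian submersion
if and only if the gradients $e_a=\nabla\beta_a$ are orthonormal at each point.

\begin{lem}\label{subm}
Let $\beta\colon X\to\R^k$ be a Riemannian submersion.
Then $\sum c_a\beta_a$ is a Busemann function for any unit vector $c\in\R^k$.
Moreover, $\beta$ is onto, and its fibres are complete and contractible.
\end{lem}

\begin{proof}
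The function $\sum c_a\beta_a$ has a unit gradient.
Hence its gradient lines are complete geodesics,
and the first assertion follows from Lemma \ref{basic}(2).
Along these geodesics, $\beta$ has constant derivative $c$.
Thus $\beta$ is onto and, for any $z\in\R^k$, the map
\begin{equation*}
  x\mapsto\exp_x\big(\textstyle\sum(z_a-\beta_a(x))e_a(x)\big)
\end{equation*}
is a retraction of $X\cong\R^n$ onto the closed submanifold $\beta^{-1}(z)$.
\end{proof}

Let $\mathcal S_k$ be the set of Riemannian submersions $X\to\R^k$ modulo translations of $\R^k$,
with the topology of locally uniform convergence of all derivatives of positive order.
By Lemmas \ref{basic} and \ref{subm}, $\beta\in\mathcal S_k$ is determined by the $k$ unit vectors $e_a$
at any given point, and $\mathcal S_k$ is compact.
The group $\Gamma$ acts on $\mathcal S_k$ from the right by the homeomorphisms $\beta\mapsto\beta g=\beta\circ g$.

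\section{Fermat points}
\label{secfer}

Fix a Busemann function $b$.
By Lemma \ref{subm}, the horosphere $b^{-1}(0)$ is a contractible manifold of dimension $n-1\ge1$,
and hence it is not compact.
Choose points $p_j,q_j\in b^{-1}(0)$ with
\begin{equation*}
  2r_j = d(p_j,q_j)\to\infty,
\end{equation*}
and let $m_j$ be the midpoint of the geodesic from $p_j$ to $q_j$.
Passing to a subsequence and replacing $b$ by $-b$ if necessary,
we may assume that $b(m_j)\le0$ for all $j$.
Consider the $3$-Lipschitz functions
\begin{equation*}
  f_j = b + d(p_j,\cdot) + d(q_j,\cdot).
\end{equation*}
Since $b(p_j)=0$, we have $b\ge-d(p_j,\cdot)$ and therefore $f_j\ge d(q_j,\cdot)$.
Hence $f_j$ attains its minimum at some point $x_j\in X$.
The crucial point is that $x_j$ does not stay near $p_j$ or $q_j$.

\begin{lem}\label{far}
The distances $d(p_j,x_j)$ and $d(q_j,x_j)$ tend to infinity.
\end{lem}

\begin{proof}
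Fix $t>0$.
We claim that
\begin{equation}\label{excess}
  \sup\{d(p_j,y)+d(q_j,y)-2r_j \mid d(y,m_j)\le t\} \to 0.
\end{equation}
To see this, let $v_j$ be the unit vector at $m_j$ with $p_j=\gamma_{v_j}(-r_j)$ and $q_j=\gamma_{v_j}(r_j)$.
The supremum does not change if we move $p_j$, $q_j$, and $m_j$ by an element of $\Gamma$.
Since $M$ is compact, it suffices to prove \eqref{excess} along subsequences for which,
after such moves, $v_j$ converges to some $v\in SX$.
By Lemma \ref{basic}, the function $d(p_j,\cdot)+d(q_j,\cdot)-2r_j$
then converges locally uniformly to $b_v+b_{-v}=0$.
This proves the claim.

Let $y_j$ be the point reached from $m_j$ by following $-\nabla b$ for time $t$.
Then $d(y_j,m_j)=t$ and $b(y_j)\le-t$.
From $f_j(x_j)\le f_j(y_j)$ and \eqref{excess}, we get
\begin{equation*}
  \limsup\,(f_j(x_j)-2r_j) \le -t.
\end{equation*}
Since $t$ is arbitrary, $2r_j-f_j(x_j)\to\infty$.
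Now $f_j(p_j)=f_j(q_j)=2r_j$, and hence $3d(p_j,x_j)$ and $3d(q_j,x_j)$ are both at least $2r_j-f_j(x_j)$.
\end{proof}

We now apply the maximum principle, in the spirit of the splitting theorem of Cheeger and Gromoll \cite{CG},
but to three functions instead of two.

\begin{proof}[Proof of Theorem \ref{plane}]
After passing to a subsequence, there are $g_j\in\Gamma$ such that $g_j^{-1}x_j$ converges to a point $x\in X$.
By Lemmas \ref{basic} and \ref{far}, we may also assume that the functions
\begin{equation*}
  b\circ g_j-b(x_j),\quad
  d(g_j^{-1}p_j,\cdot)-d(p_j,x_j),\quad
  d(g_j^{-1}q_j,\cdot)-d(q_j,x_j)
\end{equation*}
converge locally uniformly to Busemann functions $b_1$, $b_2$, $b_3$ which vanish at $x$.
The sum of the three displayed functions is $f_j\circ g_j-f_j(x_j)\ge0$.
Thus $b_1+b_2+b_3$ is a non-negative harmonic function with a zero, and hence
\begin{equation*}
  b_1+b_2+b_3 = 0 \quad\text{on $X$.}
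\end{equation*}
Since the three gradients are unit vector fields,
we conclude that $\la\nabla b_1,\nabla b_2\ra=-1/2$ everywhere.
Therefore the components of
\begin{equation*}
  \beta = \big(b_1,\,(b_1+2b_2)/\sqrt3\big)\colon X\to\R^2
\end{equation*}
have orthonormal gradients.
\end{proof}

\section{Curvature of the fibres}
\label{seccur}

In this section, $k=n-2$ and $\beta\in\mathcal S_k$.
Denote by $V=\ker d\beta$ the field of tangent planes of the fibres,
and by $K=K_\beta\colon X\to\R$ the Gauss curvature of the fibres in their induced metrics.

Let $W_a=U(e_a)$ be the Hessian of $\beta_a$.
Since the functions $\la e_a,e_b\ra$ are constant, we have $W_ae_b+W_be_a=0$.
Thus $\la W_ae_b,e_c\ra$ is skew in $a,b$ and symmetric in $b,c$, and hence it vanishes.
In other words, the vector fields
\begin{equation*}
  A_{ab} = W_ae_b = -\tfrac12[e_a,e_b]
\end{equation*}
lie in $V$.
Let $T_a$ be the symmetric endomorphism of $V$ with $\la T_aw,w'\ra=\la W_aw,w'\ra$ for $w,w'\in V$.
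Up to sign, $T_a$ is the shape operator of the fibres in the direction of $e_a$.
We have $\tr T_a=\Delta\beta_a=0$, so that the fibres are minimal.
Set
\begin{equation*}
  |T|^2 = \sum_a|T_a|^2,\qquad
  |A|^2 = \sum_{a,b}|A_{ab}|^2,\qquad
  \mu = -\tr(\Ric|_V).
\end{equation*}
Note that $\mu\ge0$, by \eqref{ric}.

\begin{lem}\label{gauss}
The sectional curvature $\sec(V)$ of $X$ and the Gauss curvature $K$ satisfy
\begin{equation*}
  2\sec(V) = |T|^2-\mu-|A|^2
  \quad\text{and}\quad
  2K = -\mu-|A|^2.
\end{equation*}
In particular, $\scal\le2K\le0$, where $\scal$ is the scalar curvature of $X$.
\end{lem}

\begin{proof}
Let $w,w'$ be an orthonormal basis of $V$ at a given point and put
\begin{equation*}
  m = \sum_a\big(\sec(e_a,w)+\sec(e_a,w')\big).
\end{equation*}
Since the base $\R^k$ is flat, O'Neill's formula \cite{ON} reads
\begin{equation*}
  \sec(e_a,e_b) = -\tfrac34|[e_a,e_b]|^2 = -3|A_{ab}|^2 \quad\text{for $a\ne b$.}
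\end{equation*}
Together with \eqref{ric}, this gives
\begin{equation*}
  m-3|A|^2 = \sum_a\Ric(e_a,e_a) = -\sum_a|W_a|^2 = -|T|^2-2|A|^2,
\end{equation*}
that is, $m=|A|^2-|T|^2$.
The first formula now follows from $-\mu=2\sec(V)+m$.
The second follows from the first and the Gauss equation
\begin{equation*}
  K = \sec(V)+\sum_a\det T_a = \sec(V)-\tfrac12|T|^2.
\end{equation*}
Finally, $\scal=-\mu-|T|^2-2|A|^2\le2K$.
\end{proof}

Choose $\kappa>0$ with $\scal\ge-2\kappa^2$ on $M$.
By Lemmas \ref{subm} and \ref{gauss},
the fibres of any $\beta\in\mathcal S_k$ are complete, simply connected surfaces with $-\kappa^2\le K\le0$.
On these surfaces, we integrate the Riccati equation as in Hopf's argument \cite{Ho}.

\begin{lem}\label{hopf}
For any non-negative $\chi\in C^\infty_c(X)$,
\begin{equation*}
  \int_X\chi|K| \le \kappa\int_X|\nabla\chi|.
\end{equation*}
\end{lem}

\begin{proof}
Let $N$ be a fibre of $\beta$.
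For the moment, distances and differential operators refer to the induced metric of $N$.
Let $\rho$ be the distance to a point of $N$
whose distance to the compact set $N\cap\supp\chi$ is at least $s>0$.
Away from this point, $\rho$ is smooth and $u=\Delta\rho$ satisfies
\begin{equation*}
  0\le u\le\kappa\coth(\kappa\rho)
  \quad\text{and}\quad
  \dive(u\nabla\rho) = \la\nabla u,\nabla\rho\ra+u^2 = -K.
\end{equation*}
Hence
\begin{equation*}
  \int_N\chi|K| = -\int_Nu\la\nabla\chi,\nabla\rho\ra \le \kappa\coth(\kappa s)\int_N|\nabla\chi|.
\end{equation*}
Let $s\to\infty$ and integrate over all fibres.
The assertion follows from the coarea formula,
since the Jacobian of $\beta$ is equal to one and the gradient along the fibres is not longer than the gradient in $X$.
\end{proof}

The next lemma extends a computation of Kim, Nagy, and Park \cite[Section 2.3]{KNP},
who exclude Ricci tensors of rank one in dimension three
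by differentiating twice along geodesics tangent to the kernel.

\begin{lem}\label{flat}
If $K_\beta$ vanishes identically for some $\beta\in\mathcal S_k$, then $M$ is flat.
\end{lem}

\begin{proof}
By Lemma \ref{gauss}, we have
\begin{equation*}
  \mu=0,\qquad A=0,\qquad \sec(V)=|T|^2/2
\end{equation*}
everywhere on $X$.
Since $\Ric$ is negative semi-definite and $\mu=0$, $V$ lies in the kernel of $\Ric$.
If $c\in\R^k$ is a unit vector, then $\sum c_a\beta_a$ is a Busemann function with Hessian $\sum c_aW_a$.
Since $A=0$, this Hessian has the same norm as $\sum c_aT_a$.
By \eqref{ric} and homogeneity, we obtain
\begin{equation}\label{norm}
  |U(v)|^2 = -\Ric(v,v) = \Big|\sum_a\la v,e_a\ra T_a\Big|^2
  \quad\text{for all $v\in SX$.}
\end{equation}

Let $x\in X$ and $w\in V_x$ be a unit vector, and set $c_a(t)=\la\gamma_w'(t),e_a\ra$.
Then $c_a(0)=0$ and $c_a'(0)=\la T_aw,w\ra$.
By \eqref{norm}, $U(t)=U(\gamma_w'(t))$ vanishes at $t=0$, and hence $U'(0)=-R_w$, by \eqref{ricc}.
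We apply \eqref{norm} to $v=\gamma_w'(t)$, divide by $t^2$, and let $t\to0$.
The result is
\begin{equation}\label{jacobi}
  |R_w|^2 = \Big|\sum_a\la T_aw,w\ra T_a\Big|^2.
\end{equation}

The trace-free symmetric endomorphisms of $V_x$ form a Euclidean plane, on which
\begin{equation*}
  L\omega = \sum_a\la T_a,\omega\ra T_a
\end{equation*}
defines a positive semi-definite operator $L$ with trace $|T|^2$.
As $w$ runs through the unit circle of $V_x$,
the endomorphism $\omega_w=\la\cdot,w\ra w-\frac12\operatorname{id}$
runs through the circle of radius $1/\sqrt2$ in this plane.
The right side of \eqref{jacobi} is equal to $|L\omega_w|^2$.
Choose $w$ such that $\omega_w$ is an eigenvector for the smaller eigenvalue of $L$,
which is at most $|T|^2/2$.
Then
\begin{equation*}
  \tfrac14|T|^4 = \sec(V)^2 \le |R_w|^2 = |L\omega_w|^2 \le \tfrac18|T|^4
\end{equation*}
at $x$.
Therefore $T=0$ on $X$.
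Now \eqref{norm} shows that $U(v)=0$ for all $v\in SX$, and \eqref{ricc} shows that $R_v=0$ for all $v\in SX$.
\end{proof}

\section{Cutting off}
\label{seccut}

It remains to find a submersion with flat fibres.
Choose a non-negative function $\vf\in C^\infty_c(X)$ such that its translates $\vf_g=\vf\circ g^{-1}$, $g\in\Gamma$,
form a partition of unity on $X$.

The following lemma is a consequence of the equality of $h$ and the volume entropy of $X$; see \cite{Zi}.
We include a short proof.

\begin{lem}\label{amen}
The group $\Gamma$ has subexponential growth. In particular, it is amenable.
\end{lem}

\begin{proof}
Fix $p\in X$, and let $\rho=d(p,\cdot)$ and $B_r=B(p,r)$.
For $y\ne p$ and $w=\nabla\rho(y)$, we have $\rho-\rho(y)\ge b_w$ with equality at $y$.
Hence $\Delta\rho\ge0$ on $X\setminus\{p\}$.
Note also that $\Delta\rho$ is locally integrable on $X$.
If $p\notin\supp\vf_g$, then
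\begin{equation*}
  \int_X\vf_g\,\Delta\rho = \int_X\big(d(g^{-1}p,\cdot)-d(g^{-1}p,p)\big)\Delta\vf.
\end{equation*}
By Lemma \ref{basic}(3) and since Busemann functions are harmonic,
the right side tends to zero as $g$ leaves every finite subset of $\Gamma$.

Let $r\ge1$.
If $\supp\vf_g$ meets $B_r$, then $B_r$ contains a ball of radius $1/2$ in the $1$-neighbourhood of $\supp\vf_g$.
These balls have volume bounded from below and bounded overlap.
Hence the number of such $g$ is at most $C\vol B_r$, where $C$ does not depend on $r$.
For any $\ve>0$, we obtain a constant $C_\ve$ with
\begin{equation*}
  \frac{d}{dr}\vol B_r = \int_{B_r}\Delta\rho \le C_\ve+\ve C\vol B_r
  \quad\text{for all $r\ge1$.}
\end{equation*}
Thus $\vol B_r$ grows subexponentially.
Since $M$ is compact, so does $\Gamma$.
\end{proof}

Our cutoff functions are sums of a partition of unity over F\o{}lner sets.
This is the device used by Ballmann, Matthiesen, and Polymerakis \cite[Section 3]{BMP}
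for the bottom of the spectrum of amenable coverings, following earlier work of Brooks \cite{Br}.
The next lemma uses only that $M$ is closed and that $\Gamma$ is amenable.

\begin{lem}\label{cutoff}
For any finite subset $E\subseteq\Gamma$ and any $\ve>0$,
there is a non-empty, finite subset $F\subseteq\Gamma$ such that $|Fs\setminus F|\le\ve|F|$ for all $s\in E$
and such that $\chi=\sum_{g\in F}\vf_g$ satisfies
\begin{equation*}
  \int_X|\nabla\chi| \le \ve|F|.
\end{equation*}
\end{lem}

\begin{proof}
Let $G$ be the finite set of all $s\in\Gamma$ such that $\supp\vf_s$ meets $\supp\vf$.
Given $0<\delta\le\ve$, amenability provides a non-empty, finite set $F$
with $|Fs\setminus F|\le\delta|F|$ for all $s\in E\cup G$.
Then the set $F_0$ of all $g\in F$ with $gG\not\subseteq F$ has at most $\delta|G||F|$ elements.
If $g\in F\setminus F_0$, then $\chi$ is equal to its maximal value $1$ on $\supp\vf_g$.
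Hence $\nabla\chi$ vanishes outside of $\bigcup_{g\in F_0}\supp\vf_g$.
Moreover, $|\nabla\chi|$ is bounded by the maximum $C$ of the $\Gamma$-invariant function $\sum_{g\in\Gamma}|\nabla\vf_g|$.
Therefore
\begin{equation*}
  \int_X|\nabla\chi| \le \delta C|G|\vol(\supp\vf)\,|F|,
\end{equation*}
and it suffices to choose $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{codim}]
By assumption, the compact space $\mathcal S=\mathcal S_{n-2}$ is not empty.
By Lemma \ref{gauss},
\begin{equation*}
  \Psi(\beta) = \int_X\vf\,|K_\beta|
\end{equation*}
is a continuous function on $\mathcal S$.
Since $K_{\beta g}=K_\beta\circ g$, we have $\Psi(\beta g)=\int_X\vf_g|K_\beta|$ for all $g\in\Gamma$.

Suppose that $M$ is not flat.
Then, by Lemma \ref{flat}, the open sets $\{\beta\mid\Psi(\beta s)>0\}$, $s\in\Gamma$, cover $\mathcal S$.
By compactness, there are a finite set $E\subseteq\Gamma$ and a constant $\delta>0$ such that
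\begin{equation}\label{lower}
  \sum_{s\in E}\Psi(\beta s) \ge \delta
  \quad\text{for all $\beta\in\mathcal S$.}
\end{equation}
Let $\ve>0$, choose $F$ and $\chi$ as in Lemma \ref{cutoff}, and fix $\beta\in\mathcal S$.
By Lemma \ref{hopf},
\begin{equation*}
  \sum_{g\in F}\Psi(\beta g) = \int_X\chi|K_\beta| \le \kappa\ve|F|.
\end{equation*}
Applying \eqref{lower} to the submersions $\beta g$, $g\in F$, we arrive at
\begin{align*}
  \delta|F|
  &\le \sum_{s\in E}\sum_{g\in Fs}\Psi(\beta g) \\
  &\le |E|\Big(\sum_{g\in F}\Psi(\beta g)+\ve|F|\max\Psi\Big)
  \le \ve|E|(\kappa+\max\Psi)|F|.
\end{align*}
Since $E$ and $\delta$ do not depend on $\ve$, this is a contradiction for small $\ve$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{codim}, we only need a Riemannian submersion $X\to\R^{n-2}$.
For $n=2$ we take the constant map, for $n=3$ any Busemann function,
and for $n=4$ the submersion from Theorem \ref{plane}.
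\end{proof}

\begin{proof}[Proof of Corollary \ref{equiv}]
Clearly, (1) implies (2).
By Manning \cite{Ma}, the volume entropy of $X$ is at most the topological entropy of the geodesic flow of $M$.
Hence (2) implies that $\Gamma$ has subexponential growth, which gives (3).
The equivalence of (3) and (4) is Brooks' theorem \cite{Br}.
Finally, assume (3), and let $F$ and $\chi$ be as in Lemma \ref{cutoff}.
For any Busemann function $b$, we get
\begin{equation*}
  |h|\,|F|\vol M = \Big|\int_X h\chi\Big| = \Big|\int_X\la\nabla\chi,\nabla b\ra\Big| \le \ve|F|.
\end{equation*}
Since $\ve>0$ is arbitrary, we have $h=0$, and (1) follows from Theorem \ref{main}.
\end{proof}

\section{Final remarks}

In Theorems \ref{main}, \ref{plane}, and \ref{codim},
it is enough to assume that $\Delta b_v\le0$ for all $v\in SX$.
Indeed, $b_v+b_{-v}$ is then a non-negative superharmonic function with a zero.
Hence it vanishes, and $b_v$ is harmonic.

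A Riemannian submersion with flat minimal fibres does not by itself force flatness.
The product $\mathrm{Sol}\times\R$ has compact quotients with solvable fundamental group,
non-positive Ricci curvature, and such a submersion onto $\R^2$.
It is excluded only in Lemma \ref{flat}, where the Busemann functions in the vertical directions are used.

We do not settle the case $n\ge5$.
By Theorem \ref{codim}, it would suffice to pass from a Riemannian submersion $X\to\R^k$ with $2\le k<n-2$
to one onto $\R^{k+1}$.
The argument of Section \ref{secfer} achieves the step from $k=1$ to $k=2$
because three unit vectors with sum zero cannot lie on a line,
and there is no such obstruction for $k\ge2$.
Nor do we settle the case of four-dimensional spaces without compact quotient,
since compactness is used to keep the limits in Sections \ref{secfer} and \ref{seccut} inside the given space $X$.

\end{document}
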